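\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A problem of Erd\H{o}s and Faudree on vertices with two neighbors in a triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Erd\H{o}s asked in 1993 for the largest $h(n)$ such that every $n$-vertex graph with more than $n^2/4$ edges has a triangle and $h(n)$ further vertices, each adjacent to at least two vertices of the triangle.
The recorded bounds on $h(n)/n$ are asymptotically $1/6$ and $0.41886\ldots$.
We improve them to $3/8$ and $0.41423\ldots$.
The exact constant remains open. We conjecture that it equals the new upper bound, and we confirm this to within $3\cdot10^{-5}$ for graphs in which the non-neighbors of some vertex are independent.
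\end{abstract}

\section{Introduction}
By Mantel's theorem, an $n$-vertex graph with more than $n^2/4$ edges contains a triangle.
Edwards (unpublished) and Khad\v{z}iivanov and Nikiforov \cite{KN} proved that some edge even lies in more than $n/6$ triangles.
One expects many more vertices to form triangles with the three edges of a suitable triangle.
Erd\H{o}s and Faudree conjectured that there are $(1/2-o(1))n$ such vertices.
Reporting this in \cite{E93}, Erd\H{o}s allowed that the conjecture might fail and asked for the true value.

\begin{problem}[Erd\H{o}s--Faudree, \cite{E93}]\label{prob}
Determine the largest $h(n)$ such that every $n$-vertex graph with more than $n^2/4$ edges contains a triangle $T$ and $h(n)$ other vertices, each adjacent to at least two vertices of $T$.
\end{problem}

The conjecture appears as Problem \#1034 in \cite{Bloom}. Ma and Tang \cite{MT} disproved it, and their example and the result on books quoted above give
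\[
\Big(\frac16-o(1)\Big)n\le h(n)\le\Big(2-\sqrt{5/2}+o(1)\Big)n,\qquad 2-\sqrt{5/2}=0.41886\ldots.
\]
A better lower bound is implicit in the work of Chen and Ma \cite{CM} on paths with equal-degree endpoints.
If $b$ is the largest number of triangles on one edge, the count in their Lemma~7 gives a triangle with at least $n-3-3b$ suitable vertices. The largest book gives one with at least $b-1$, and so $h(n)\ge n/4-O(1)$.
We know of no stronger bound.

For a triangle $T$, let $Y(T)$ be the set of vertices with at least two neighbors in $T$. This set includes the three vertices of $T$.
Our main result reads as follows.

\begin{theorem}\label{thm:lower}
Every $n$-vertex graph with more than $n^2/4$ edges contains a triangle $T$ with $|Y(T)|>3n/8$. In particular, $h(n)>3n/8-3$.
\end{theorem}

In the other direction, a variant of the example of Ma and Tang gives a smaller constant.

\begin{theorem}\label{thm:upper}
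We have $h(n)\le \gamma n+O(1)$, where $\gamma=(36-5\sqrt3)/66=0.414238\ldots$.
\end{theorem}

These results do not solve Problem~\ref{prob} completely. They narrow the range for $h(n)/n$ from an interval of length about $0.25$ to one of length less than $0.04$.

The plan of the proof of Theorem~\ref{thm:lower} comes from \cite{CM}.
Chen and Ma split a graph according to adjacency to two fixed vertices, observe that their forbidden configuration restricts the degrees of common neighbors, and play such restrictions against a count of triangles that sorts vertices by their number of neighbors in a triangle.
Counts of this kind go back to \cite{KN}; see also \cite{BN05}.
In \cite{CM} the common neighbors of an edge have distinct degrees.
Here we show that they have small average degree (Lemma~\ref{lem:average}).
The difficulty is that a common neighborhood may contain cliques of any size, and we handle all sizes at once with a random greedy clique.
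Greedy cliques were used for degree sums in \cite{BN05b}, and the partition that we attach to such a clique is the one in Erd\H{o}s's proof of Tur\'an's theorem \cite{E70}.

\medskip

Sections 2 and 3 contain the proofs of Theorems~\ref{thm:lower} and~\ref{thm:upper}.
Section 4 gives stronger bounds for two classes of graphs and closes with open questions.

\medskip

All graphs are finite and simple.
We write $N(v)$ for the neighborhood of $v$, and put $d(v)=|N(v)|$ and $d_S(v)=|N(v)\cap S|$.
The number of edges inside $S$ is $e(S)$.
A vertex always counts as one of its own non-neighbors.

\section{Proof of Theorem~\ref{thm:lower}}
Fix a graph $G$ with vertex set $V$, where $|V|=n$ and $e(G)>n^2/4$, and assume that $|Y(T)|\le 3n/8$ for every triangle $T$.
We attach a number $\Phi(T)$ to each triangle and reach a contradiction by bounding its maximum from both sides (Lemmas~\ref{lem:below} and~\ref{lem:above}).

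Put $x(v)=d(v)/n$. For an edge $e=uv$, define
\[
c(e)=\frac{|N(u)\cap N(v)|}{n},\qquad \eps(e)=x(u)+x(v)-1,\qquad f(e)=2-\frac1{2x(u)}-\frac1{2x(v)}.
\]
We omit the argument $e$ when it is clear.
The number of common non-neighbors of $u$ and $v$ is $(c-\eps)n$.
This and the inequality between the arithmetic and harmonic means give
\begin{equation}\label{eq:edge}
\eps\le c\qquad\text{and}\qquad f\le\frac{2\eps}{1+\eps}\le2\eps.
\end{equation}
If $e$ lies in a triangle, its \emph{weight} is
\[
W(e)=\begin{cases}
\dfrac{f}{c}-\dfrac92\eps&\text{if }\eps\ge0,\\[3mm]
\dfrac{f+\frac32\eps^2}{c}-6\eps&\text{if }\eps<0.
\end{cases}
\]

For a triangle $T$, let $t_i$ be the number of vertices of $G$ with exactly $i$ neighbors in $T$, and put $s=t_3/n$ and $\sigma=\sum_{v\in T}x(v)$.
Then $|Y(T)|=t_2+t_3$. The codegrees of the edges of $T$ add up to $t_2+3t_3$, and the degrees of its vertices add up to $t_1+2t_2+3t_3$.
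Our assumption therefore yields
\begin{equation}\label{eq:triangle}
s\le c(e)\le\frac38\ \ \text{for } e\in E(T),\qquad \sum_{e\in E(T)}c(e)\le\frac38+2s,\qquad \sigma\le\frac{11}8+s.
\end{equation}
Finally, let
\[
\Phi(T)=3s+\sum_{e\in E(T)}W(e).
\]

\medskip

\noindent{\bf\underline{A triangle with large $\Phi$.}}
We begin with a lemma about arbitrary graphs, which will be applied to common neighborhoods.
If $\pi$ is a probability distribution on a clique $K$ and $z$ is a vertex, we write
\[
p_z=\sum_{w\in K\cap N(z)}\pi_w.
\]

\begin{lemma}\label{lem:clique}
Let $H$ be a graph with $m\ge1$ vertices.
There is a random clique $K$ of $H$, together with a probability distribution $\pi$ on $K$ determined by $K$, such that
\begin{itemize}
\item[(a)] $\mathbb E\,\pi_w=1/m$ for every vertex $w$, where $\pi_w=0$ for $w\notin K$;
\item[(b)] every outcome satisfies $\displaystyle\sum_{w\in K}\pi_w^2\,d_H(w)\le\sum_{z\in V(H)}p_z(1-p_z)$.
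\end{itemize}
\end{lemma}

\begin{proof}
For a clique $R$, let $t(R)$ be its number of common neighbors in $H$, with $t(\emptyset)=m$.
Choose $w_1,w_2,\ldots$ in turn, each uniformly among the common neighbors of the vertices already chosen, and stop when there are none.
The result is a maximal clique $K$.
Let $\pi_w=\mathbb P(w_1=w\mid K)$. As $w_1$ is uniform, (a) holds.

For (b), fix $K$ and put $k=|K|$.
By maximality, every vertex $z$ has a non-neighbor in $K$. Let $\ell(z)$ be the first one in the order $w_1,\ldots,w_k$.
We claim that
\begin{equation}\label{eq:label}
\sum_{z\in V(H)}\mathbb P\big(\ell(z)=w\mid K\big)=m\pi_w\qquad\text{for all }w\in K.
\end{equation}
Fix an order of $K\setminus\{w\}$. For $0\le j\le k-1$, let $R_j$ consist of its first $j$ vertices and let $R_j^+=R_j\cup\{w\}$.
The order of $K$ in which $w$ is inserted directly after $R_j$ occurs with probability
\[
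P_j=\prod_{i=0}^{j}\frac1{t(R_i)}\prod_{i=j}^{k-2}\frac1{t(R_i^+)}.
\]
In this order, exactly $t(R_j)-t(R_j^+)$ vertices $z$ have $\ell(z)=w$.
We have $P_j\,t(R_j^+)=P_{j+1}\,t(R_{j+1})$ for $j\le k-2$, and $t(R_{k-1}^+)=0$. Hence
\[
\sum_{j=0}^{k-1}P_j\big(t(R_j)-t(R_j^+)\big)=mP_0.
\]
Summing over the orders of $K\setminus\{w\}$ and dividing by the probability of $K$ proves \eqref{eq:label}.

Now put $q_{z,w}=\mathbb P\big(\ell(z)=w\text{ and }w_1\in N(z)\mid K\big)$, so that $\sum_wq_{z,w}=p_z$.
If $w_1\notin N(z)$, then $\ell(z)=w_1$.
Thus the left side of \eqref{eq:label} equals $(m-d_H(w))\pi_w+\sum_zq_{z,w}$, and so $\pi_wd_H(w)=\sum_zq_{z,w}$.
If $q_{z,w}>0$, then $w\notin N(z)$, which gives $\pi_w\le1-p_z$. Therefore
\[
\sum_{w\in K}\pi_w^2d_H(w)=\sum_z\sum_{w\in K}\pi_wq_{z,w}\le\sum_z(1-p_z)p_z.\qedhere
\]
\end{proof}

The next lemma is the restriction on the degrees of common neighbors.

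\begin{lemma}\label{lem:average}
Suppose that $|Y(T)|\le y$ for every triangle $T$ of $G$.
Let $uv$ be an edge, let $C=N(u)\cap N(v)$ and $D=V\setminus(N(u)\cup N(v))$, and assume that $C\ne\emptyset$. Then
\[
\frac1{|C|}\sum_{w\in C}d(w)\le y+\frac{|D|}4\max\Big\{1,\frac{|D|}{|C|}\Big\}.
\]
\end{lemma}

\begin{proof}
Let $A=V\setminus(C\cup D)$, the set of vertices adjacent to exactly one of $u$ and $v$.
For $w\in C$ we have $|C|+d_A(w)=|Y(uvw)|\le y$, and hence
\begin{equation}\label{eq:single}
d(w)-y\le d_C(w)+d_D(w)-|C|.
\end{equation}
For $w,w'\in C$, put
\[
J(w,w')=\big|(N(w)\cup N(w'))\cap C\big|+\frac{d_A(w)+d_A(w')}2+\big|N(w)\cap N(w')\cap D\big|.
\]
Then $J(w,w)=d(w)$.
If $w$ and $w'$ are adjacent, then $J(w,w')$ is the mean of $|Y(uww')|$ and $|Y(vww')|$, so $J(w,w')\le y$.

Take $K$ and $\pi$ from Lemma~\ref{lem:clique} for the graph $G[C]$, and define $p_z$ for all $z\in V$.
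As $K$ is a clique,
\[
\sum_{z\in C}(2p_z-p_z^2)+\sum_{z\in A}p_z+\sum_{z\in D}p_z^2=\sum_{w,w'\in K}\pi_w\pi_{w'}J(w,w')\le y+\sum_{w\in K}\pi_w^2\big(d(w)-y\big).
\]
Since $\sum_{z\in V}p_z=\sum_w\pi_wd(w)$, this together with \eqref{eq:single} and Lemma~\ref{lem:clique}(b) gives
\begin{align*}
\sum_{w\in K}\pi_wd(w)-y
&\le\sum_{z\in D}p_z(1-p_z)-\sum_{z\in C}p_z(1-p_z)+\sum_{w\in K}\pi_w^2\big(d(w)-y\big)\\
&\le\sum_{z\in D}p_z(1-p_z)+\sum_{w\in K}\pi_w^2\big(d_D(w)-|C|\big).
\end{align*}
Let $\theta=1/\max\{1,|D|/|C|\}$.
Then $d_D(w)-|C|\le(1-\theta)d_D(w)$. Also $\sum_w\pi_w^2d_D(w)\le\sum_{z\in D}p_z^2$.
It follows that
\[
\sum_{w\in K}\pi_wd(w)-y\le\sum_{z\in D}(p_z-\theta p_z^2)\le\frac{|D|}{4\theta}.
\]
Taking expectations and using Lemma~\ref{lem:clique}(a) finishes the proof.
\end{proof}

We now sum this estimate over all edges.

\begin{lemma}\label{lem:below}
Some triangle $T$ satisfies $\Phi(T)>27/16$.
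\end{lemma}

\begin{proof}
Every non-isolated vertex $v$ contributes $d(v)-n/2$ to $\sum_ef(e)$. Hence
\[
\sum_{e\in E(G)}f(e)\ge2e(G)-\frac{n^2}2>0.
\]
By \eqref{eq:edge}, an edge in no triangle has $f\le0$.
So the sum of $f$ over the edges that lie in triangles is also positive.

For such an edge $e$, put $r(e)=(c-\eps)/4$ if $\eps\ge0$ and $r(e)=(c-\eps)^2/(4c)$ if $\eps<0$.
In both cases $f/c+6r=W+3\eps+\frac32c$.
Lemma~\ref{lem:average} with $y=3n/8$ says that the mean of $x(w)$ over the $cn$ common neighbors $w$ of the ends of $e$ is at most $3/8+r$.
Summing over these $w$, we get
\[
\sum_{w}\left(\frac{f(e)}{c(e)}+6\Big(\frac38+r(e)-x(w)\Big)\right)\ge nf(e).
\]
Add these inequalities and group the terms by the triangle formed by $e$ and $w$.
Some triangle $T$ receives a positive total.
As $\sum_{e\in E(T)}\eps(e)=2\sigma-3$, this total is
\[
\sum_{e\in E(T)}\Big(W+3\eps+\frac32c\Big)+\frac{27}4-6\sigma=\sum_{e\in E(T)}\Big(W+\frac32c\Big)-\frac94\le\Phi(T)-\frac{27}{16},
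\]
where the inequality comes from \eqref{eq:triangle}.
\end{proof}

\medskip

\noindent{\bf\underline{No triangle has large $\Phi$.}}
The rest of the argument concerns a single triangle and uses only \eqref{eq:edge} and \eqref{eq:triangle}.
Call an edge \emph{positive} if $f>0$. By \eqref{eq:edge}, a positive edge has $\eps>0$.
We first bound the weights of the other edges.

\begin{lemma}\label{lem:negative}
Let $e$ be an edge that lies in a triangle and is not positive.
\begin{itemize}
\item[(a)] We have $W(e)\le1/12$. If $c(e)\le1/3$, then $W(e)\le0$.
\item[(b)] If $c(e)\le1/4$ and some end $w$ of $e$ has $x(w)\le3/8+\delta$, where $\delta\ge0$, then $W(e)\le-0.44+15\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\eps\ge0$, then $W\le0$.
If $\eps=-\nu<0$, then \eqref{eq:edge} gives $f\le-2\nu-2\nu^2$. Hence $f+\frac32\nu^2<0$ and
\begin{equation}\label{eq:nu}
W\le6\nu-\frac{2\nu+\nu^2/2}{c}.
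\end{equation}
The right side is negative for $c\le1/3$. For $c\le3/8$ it is at most $(2\nu-4\nu^2)/3\le1/12$. This proves (a).

Now let $c\le1/4$.
If $\eps<-1/4$, then \eqref{eq:nu} gives $W\le-2\nu<-1/2$.
So assume that $a:=5/8+\eps\ge3/8$.
The function
\[
x\mapsto2-\frac1{2x}-\frac1{2(1+\eps-x)}
\]
is concave on $(0,1+\eps)$ and takes the value $f$ at $x(w)$.
Its slope at $3/8$ is $32/9-1/(2a^2)$, which lies in $[0,32/9]$. The tangent at $3/8$ therefore gives
\[
4f\le\frac83-\frac2a+15\delta.
\]
If $\eps\ge0$, then $2/a+9a/2\ge6$ yields
\[
W\le4f-\frac92\eps\le\frac83+\frac{45}{16}-\frac2a-\frac92a+15\delta\le-\frac{25}{48}+15\delta.
\]
If $\eps=-\nu<0$, then $2/a=3.2/(1-1.6\nu)\ge3.2+5.12\nu+8.19\nu^2$, and so
\[
W\le4f+6\nu^2+6\nu\le-\frac8{15}+0.88\nu-2.19\nu^2+15\delta\le-0.44+15\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:above}
Every triangle $T$ satisfies $\Phi(T)<27/16=1.6875$.
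\end{lemma}

\begin{proof}
Let $x_1,x_2,x_3$ be the values of $x$ on $T$, and let $P$ be the sum of $f$ over the positive edges of $T$.
If $s>0$, then \eqref{eq:edge} and \eqref{eq:triangle} show that
\begin{equation}\label{eq:positive}
\sum_{e\in E(T)\text{ positive}}W(e)\le P\Big(\frac1s-\frac94\Big),
\end{equation}
and the factor in parentheses is positive because $s\le3/8$.
We distinguish four cases according to the number of positive edges of $T$.

\bigskip

{\bf Case 1}: no edge is positive.

\medskip

Lemma~\ref{lem:negative}(a) gives $\Phi(T)\le9/8+3/12<27/16$.

\bigskip

{\bf Case 2}: all three edges are positive.

\medskip

Here $0<P\le2\sum_e\eps(e)=4\sigma-6\le4s-1/2$. In particular $s>0$, and \eqref{eq:positive} gives
\[
\Phi(T)\le\Big(4s-\frac12\Big)\Big(\frac1s-\frac94\Big)+3s=\frac{41}8-6s-\frac1{2s}\le\frac{41}8-2\sqrt3<1.67.
\]

\bigskip

{\bf Case 3}: exactly two edges are positive.

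\medskip

Let their common end have value $x_1$. By the Cauchy--Schwarz inequality,
\[
P=4-\frac1{x_1}-\frac1{2x_2}-\frac1{2x_3}\le4-\frac{(1+\sqrt2)^2}{\sigma}.
\]
We have $1/\sigma\ge4/3-4\sigma/9\ge13/18-4s/9$ and $5.82<(1+\sqrt2)^2<5.85$.
Hence $0<P\le2.6s-0.2$, and again $s>0$.
By \eqref{eq:positive} and Lemma~\ref{lem:negative}(a),
\[
\Phi(T)\le(2.6s-0.2)\Big(\frac1s-\frac94\Big)+3s+\frac1{12}=3.05-2.85s-\frac{0.2}s+\frac1{12}.
\]
This is at most $3.05-2\sqrt{0.57}+1/12<1.64$.

\bigskip

{\bf Case 4}: exactly one edge $e$ is positive.

\medskip

Write $c=c(e)$ and $\rho=\eps(e)/c\in(0,1]$, and put $U=W(e)+3s$.
By \eqref{eq:edge} and $s\le c$,
\begin{equation}\label{eq:U}
U\le\frac{2\rho}{1+\rho c}+c\Big(3-\frac92\rho\Big).
\end{equation}
Let $e'$ and $e''$ be the other edges of $T$, with $c(e')\le c(e'')$, so that $\Phi(T)=U+W(e')+W(e'')$.
Both of these weights are at most $1/12$, and \eqref{eq:triangle} gives
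\begin{equation}\label{eq:smaller}
c(e')\le\frac12\Big(\frac38+2s-c\Big)\le\frac3{16}+\frac c2.
\end{equation}

{\bf Subcase 1}: $\rho\le2/3$.
Then $U\le2\rho+\frac38(3-\frac92\rho)\le4/3$, so $\Phi(T)\le3/2$.

\medskip

{\bf Subcase 2}: $\rho>2/3$ and $c\ge1/8$.
The right side of \eqref{eq:U} now decreases in $c$.
For $c$ fixed at a value $c_0\le1/4$ it increases in $\rho$, because $2/(1+c_0)^2>9c_0/2$.
Thus
\[
U\le\frac2{1+c_0}-\frac32c_0\qquad\text{whenever }0<c_0\le\min\{c,1/4\}.
\]
If $c\ge1/4$, take $c_0=1/4$ to get $\Phi(T)\le1.225+1/6<1.4$.
If $c<1/4$, then $c(e')<1/3$ by \eqref{eq:smaller}, so $W(e')\le0$.
Taking $c_0=1/8$ gives $\Phi(T)\le1.591+1/12<1.68$.

\medskip

{\bf Subcase 3}: $\rho>2/3$ and $c<1/8$.
Put $\delta=c-\eps(e)\ge0$. By \eqref{eq:U},
\[
U\le2\rho=2-\frac{2\delta}c\le2-16\delta.
\]
The vertex $w$ of $T$ opposite to $e$ is an end of $e'$, and by \eqref{eq:triangle} it satisfies
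\[
x(w)=\sigma-1-\eps(e)\le\frac38+s-\eps(e)\le\frac38+\delta.
\]
Moreover $c(e')\le1/4$ by \eqref{eq:smaller}. So Lemma~\ref{lem:negative}(b) applies to $e'$, and
\[
\Phi(T)\le(2-16\delta)+(-0.44+15\delta)+\frac1{12}<1.65.\qedhere
\]
\end{proof}

Lemmas~\ref{lem:below} and~\ref{lem:above} contradict each other, and Theorem~\ref{thm:lower} follows.
\qed

\section{Proof of Theorem~\ref{thm:upper}}
Following Ma and Tang \cite{MT}, we join an independent set completely to a disjoint union of cliques. We use exactly six cliques of equal size.

Let $\xi_\pm=(6\pm\sqrt3)/66$ be the roots of $33\xi^2-6\xi+1/4$. For large $n$, put $k=\lfloor\xi_+n\rfloor-1$.
Let $G$ consist of six disjoint copies of $K_k$, an independent set $B$ of size $n-6k$, and all edges between $B$ and the cliques.
Then $e(G)=6kn-33k^2-3k$, and
\[
e(G)-\frac{n^2}4=33(\xi_+n-k)(k-\xi_-n)-3k\ge30k-33\xi_-n>0,
\]
since $30\xi_+>3.5$ and $33\xi_-<2.2$.

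Every triangle $T$ lies in the union of $B$ and one of the cliques, and has at most one vertex in $B$.
A vertex of any other clique has at most one neighbor in $T$. Hence
\[
|Y(T)|\le n-5k=(1-5\xi_+)n+O(1)=\gamma n+O(1).
\]
This proves Theorem~\ref{thm:upper}.
\qed

\section{Discussion and open problems}
We have shown that $0.375n-3<h(n)\le0.41424n+O(1)$.
The two results below suggest that the upper bound is the correct one.
Subsection~\ref{sub:independent} treats graphs that resemble the construction of Section~3, and Subsection~\ref{sub:degree} treats graphs with no vertex of small degree.

\subsection{On graphs with an independent non-neighborhood}\label{sub:independent}
In the graph of Section~3, the non-neighbors of a vertex of $B$ form an independent set.
Among graphs with this property the construction is optimal up to $3\cdot10^{-5}n$, because $\sqrt2-1=0.414213\ldots$.

\begin{theorem}\label{thm:independent}
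Let $G$ be an $n$-vertex graph with more than $n^2/4$ edges in which the non-neighbors of some vertex $v$ are independent.
Then some triangle $T$ has
\[
|Y(T)|\ge\sqrt{8e(G)}-n>(\sqrt2-1)n.
\]
\end{theorem}

\begin{proof}
Let $y=\max_T|Y(T)|$, $S=N(v)$, $B=V(G)\setminus S$ and $a=\max\{y-|B|,0\}$.
For $u\in S$, put $m_u=|B\setminus N(u)|$ and $g_u=m_u+a/2$.
Every edge $uw$ inside $S$ satisfies
\[
\max\{d_S(u),d_S(w)\}+|B|-m_u-m_w\le|Y(vuw)|\le y,
\]
and so $g_u/d_S(u)+g_w/d_S(w)\ge1$.
Summing over these edges gives $e(S)\le\sum_{u\in S}g_u$. As $B$ is independent,
\[
e(G)=e(S)+|S||B|-\sum_{u\in S}m_u\le|S|\Big(|B|+\frac a2\Big).
\]
Since $e(G)>n^2/4$, we have $a>0$.
Therefore $2e(G)\le|S|(n+y-|S|)\le(n+y)^2/4$.
\end{proof}

\subsection{On graphs with large minimum degree}\label{sub:degree}
The next bound exceeds $\gamma n$, so a graph that beats our construction must have a vertex of degree below $n/2$.

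\begin{theorem}\label{thm:degree}
If an $n$-vertex graph has minimum degree at least $n/2$ and contains a triangle, then it contains a triangle $T$ with $|Y(T)|>7n/16$.
\end{theorem}

\begin{proof}
Take a maximal clique $K$ of size $k\ge3$, and let $T$ be a uniformly random triangle in $K$.
Each vertex $z$ has $i_z\ge1$ non-neighbors in $K$, and $\sum_z(i_z-1)\le(k-2)n/2$. We have
\[
\mathbb P\big(z\notin Y(T)\big)=\frac{i_z(i_z-1)(3k-2i_z-2)}{k(k-1)(k-2)}\le\frac{(3k-2)^2(i_z-1)}{8k(k-1)(k-2)}.
\]
Hence the expected value of $n-|Y(T)|$ is at most $\frac{(3k-2)^2}{16k(k-1)}n<\frac9{16}n$.
\end{proof}

\subsection{Problems on the exact constant}
In view of these two theorems, we propose the following answer to Problem~\ref{prob}.

\begin{conjecture}
We have $h(n)=\Big(\dfrac{36-5\sqrt3}{66}+o(1)\Big)n$.
\end{conjecture}

The original guess of Erd\H{o}s and Faudree may survive under a degree condition.
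A balanced blow-up of the triangular prism is $(n/2)$-regular and has $|Y(T)|=n/2$ for every triangle, so the constant in Theorem~\ref{thm:degree} cannot exceed $1/2$.

\begin{problem}
Can the constant $7/16$ in Theorem~\ref{thm:degree} be replaced by $1/2-o(1)$?
\end{problem}

\begin{thebibliography}{9}
\bibitem{Bloom} T. F. Bloom, Erd\H{o}s Problem \#1034, \url{https://www.erdosproblems.com/1034}.
\bibitem{BN05} B. Bollob\'as and V. Nikiforov, Books in graphs, \emph{European J. Combin.} 26 (2005), 259--270.
\bibitem{BN05b} B. Bollob\'as and V. Nikiforov, The sum of degrees in cliques, \emph{Electron. J. Combin.} 12 (2005), N21.
\bibitem{CM} K. Chen and J. Ma, A problem of Erd\H{o}s and Hajnal on paths with equal-degree endpoints, \emph{J. Combin. Theory Ser. B} 179 (2026), 1--18. Lemma numbers refer to the arXiv version of March 2025.
\bibitem{E70} P. Erd\H{o}s, On the graph theorem of Tur\'an (in Hungarian), \emph{Mat. Lapok} 21 (1970), 249--251.
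\bibitem{E93} P. Erd\H{o}s, Some of my favorite solved and unsolved problems in graph theory, \emph{Quaestiones Math.} 16 (1993), 333--350.
\bibitem{KN} N. Khad\v{z}iivanov and V. Nikiforov, Solution of a problem of P. Erd\H{o}s about the maximum number of triangles with a common edge in a graph, \emph{C. R. Acad. Bulgare Sci.} 32 (1979), 1315--1318.
\bibitem{MT} J. Ma and Q. Tang, note on Erd\H{o}s Problem \#1034, 2025; see \cite{Bloom}.
\end{thebibliography}

\end{document}
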